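# Unique positive solvability of parametrized generalized polynomial systems without nondegeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deshpande and Müller characterized the systems $A(c\circ x^B)=0$ that have a unique *nondegenerate* positive solution for all positive parameters $c$. We remove the nondegeneracy hypothesis. Unique existence is equivalent to a weak sign condition on one determinant together with two conditions on the flags of the coefficient polytope. The result extends to systems with linear constraints. It shows that unique existence is a semialgebraic property of the coefficients and the real exponents, although neither existence nor uniqueness alone is. We also prove that deciding unique existence is $\forall\mathbb R$-complete.

## 1. Introduction

### 1.1 Setting

Let $A\in\mathbb R^{l\times m}$ and $B\in\mathbb R^{n\times m}$. For $c\in\mathbb R^m_{>0}$ consider
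$$A(c\circ x^B)=0,\qquad x\in\mathbb R^n_{>0},\tag{1}$$
where $(c\circ x^B)_j=c_j\prod_i x_i^{b_{ij}}$. Put $L^\perp=\{v:B^{\mathsf T}v\in\mathbb R\mathbf 1\}$. As in [DM], we count solutions modulo the symmetries $x\mapsto x\circ\exp v$ with $v\in L^\perp$. If $L^\perp=0$, this is the ordinary count. We say that (1) has **unique existence** if it has exactly one solution for every $c$.

Let $\mathcal A,\mathcal B$ be the matrices $A,B$ with a row of ones appended, and set
$$P=\{y\in\mathbb R^m_{>0}:Ay=0,\ \textstyle\sum_j y_j=1\},\qquad T=\ker\mathcal A,\qquad D=\ker\mathcal B,\qquad d=\dim D.$$
If $P=\emptyset$, there are no solutions. If $d=0$, unique existence means that $P$ is a point. We therefore assume $P\ne\emptyset$ and $d\ge1$.

Let $G,H$ be basis matrices of $T,D$, and let $h_1,\dots,h_m\in\mathbb R^d$ be the rows of $H$. Define
$$\Phi:P\to\mathbb R^d,\qquad \Phi(y)=-\sum_j h_j\log y_j,\qquad\qquad \gamma(c)=-H^{\mathsf T}\log c .$$
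Since $\ker H^{\mathsf T}=\operatorname{im}B^{\mathsf T}+\mathbb R\mathbf 1$, normalizing $c\circ x^B$ gives a bijection from the solutions of (1) to $\Phi^{-1}(\gamma(c))$ [MR]. A solution is *nondegenerate* exactly when the derivative of $\Phi$ is injective at the corresponding point [DM, Theorem 2].

If $\dim P=d$, we use coordinates $y=y^0+Gu$ on $P$, with $y^0\in P$. The Jacobian determinant of $\Phi$ is then
$$J(y)=\det\bigl(-H^{\mathsf T}\operatorname{diag}(y)^{-1}G\bigr).$$

### 1.2 Previous results

The best previous result on unique existence that I know of is the following.

**Theorem (Deshpande–Müller [DM, Theorem 17]).** *System (1) has a unique and nondegenerate solution for every $c$ if and only if $\dim P=d$, $J$ has no zero on $P$, and $\Phi$ is proper. Properness holds if and only if $\mu(t)\notin D^\perp$ for all $0\neq t\in T$. Here $\mu_j(t)$ is the maximum of $v\cdot t$ over the vertices $v$ of $\overline P$ with $v_j\ne0$.*

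Related work does not decide the case in which $J$ has zeros.

- Müller, Hofbauer and Regensburger [MHR] characterize unique solvability of $A(c\circ x^B)=z$ for all $c$ and all admissible $z$. This stronger property forces nondegeneracy.
- For dissipative reaction networks without boundary steady states, Conradi, Feliu, Mincheva and Wiuf [CFMW] prove uniqueness when a determinant has a prescribed strict sign. They prove multiplicity when it takes the opposite sign.
- Checa and Feliu [CF] reformulate uniqueness as infeasibility of a system involving exponentials. They derive a linear criterion that is sufficient in general and necessary under a sparsity hypothesis.
- Bihan [Bi], following [BDG], gives existence criteria through combinatorial formulas for the degree. Müller [M] proves generic finiteness of the fibres of $\Phi$ when $\dim P\le d$.

The missing case occurs already for
$$3c_1x^2+c_2-c_3xz=0,\qquad c_1x^2+3c_2-c_4z=0.\tag{2}$$
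Eliminating $z$ and rescaling $x$ gives $(3x^2+1)/(x^3+3x)=\kappa$ with $\kappa>0$. The left side decreases from $\infty$ to $0$, with derivative $-3(x^2-1)^2/(x^3+3x)^2$. So (2) has unique existence, and its solution is degenerate when $\kappa=1$.

### 1.3 New results

Suppose $\dim P=d$. For a nonempty face $F$ of $\overline P$, put
$$Z(F)=\{j:y_j=0\text{ on }F\},\qquad h_F=\sum_{j\in Z(F)}h_j .$$
A *flag* is a chain of faces $\mathcal F=(F_0\subset\dots\subset F_{d-1})$ with $\dim F_i=i$. Let $H_{\mathcal F}$ be the $d\times d$ matrix with columns $h_{F_0},\dots,h_{F_{d-1}}$. Call $w\in\mathbb R^d\setminus\{0\}$ *generic* if it lies in no proper subspace spanned by columns of one of these matrices. Put
$$N(w)=\#\{\mathcal F: w\in H_{\mathcal F}\,\mathbb R^d_{\ge0}\}.$$

**Theorem A.** *The following are equivalent.*

**(a)** *System (1) has exactly one solution for every $c$.*

**(b)** *We have $\dim P=d$, and the following three conditions hold.*

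- **(Prop)** *$H_{\mathcal F}\tau\ne0$ for every flag $\mathcal F$ and every nonzero $\tau\ge0$.*
- **(Sign)** *$J\ge0$ on $P$, or $J\le0$ on $P$.*
- **(One)** *$N(w)=1$ for some generic $w$.*

**(c)** *We have $\dim P=d$, (Prop) holds, $J\not\equiv0$, and no $c$ gives two nondegenerate solutions.*

*In this case $N(w)=1$ for every generic $w$. None of the three conditions in (b) can be omitted.*

Condition (Prop) is equivalent to properness. If $J$ has no zeros, then (Sign) is automatic and (One) follows from (Prop) by Hadamard's theorem. This is the case treated in [DM].

Degree theory shows that (b) gives exactly one solution for *almost every* $c$. The difficulty is to exclude a continuum of solutions at the remaining parameters, which we do in Section 2. Versions for parameter regions and for linear constraints are in Section 4.

With variable real exponents, the definition of unique existence involves the exponential function. Theorem A eliminates it. This is impossible for either half of the property.

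**Theorem B.** *For all $l,n,m$, the pairs $(A,B)$ with unique existence form a semialgebraic set defined over $\mathbb Q$. For $l=n=6$ and $m=9$, neither of the following sets is semialgebraic:*

1. *the pairs with at most one solution for every $c$;*
2. *the pairs with at least one solution for every $c$.*

Finally, condition (Sign) can express an arbitrary polynomial inequality.

**Theorem C.** *For every $p\in\mathbb Q[v_1,\dots,v_s]$ there are integer matrices $A,B$, with $l=n$ and $L^\perp=0$, that have the following properties.*

1. *If $p\ge0$ on $(0,1)^s$, then (1) has unique existence, and $\{y\in P:J(y)=0\}$ is homeomorphic to $\{v\in(0,1)^s:p(v)=0\}$.*
2. *Otherwise, some $c$ gives at least three nondegenerate solutions.*

*For $p$ of bounded degree, $A$ and $B$ are computable in polynomial time.*

Recall that $\exists\mathbb R$ is the class of problems reducible in polynomial time to the existential theory of the reals, and $\forall\mathbb R$ is the class of their complements.

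**Theorem D.** *For rational $A,B$ written in binary, deciding unique existence is $\forall\mathbb R$-complete. So is deciding the Deshpande–Müller property, which remains hard among systems known to have unique existence.*

Thus, unless $\mathrm{NP}=\exists\mathbb R$, neither property has a characterization whose failure is always witnessed by a polynomial-size certificate checkable in polynomial time, such as a sign vector or a feasible linear program.

## 2. Generic injectivity implies injectivity

We use two standard facts.

**Degree.** Let $f:X\to Y$ be a proper smooth map between open subsets of $\mathbb R^d$, with $Y$ connected. The sum of $\operatorname{sign}\det Df$ over the preimage of a regular value is independent of that value. This number, $\deg f$, is invariant under proper homotopies. If it is nonzero, $f$ is onto.

**Parity** (Borel–Haefliger [BH]; see also [BCR, Chapter 11]). A real algebraic set $W\subset\mathbb R^d$ of dimension $e<d$ has a fundamental class modulo 2: the sum of the $e$-simplices of a triangulation is a locally finite cycle. Since $H_{d-e}(\mathbb R^d;\mathbb Z/2)=0$, its intersection number with every compact $(d-e)$-cycle is zero modulo 2. In particular, a continuous map $S^{d-e}\to\mathbb R^d$ cannot meet $W$ exactly once, transversally, at a point near which $W$ is an $e$-manifold.

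Church [Ch] proved that a surjective real analytic self-map of a closed manifold with connected fibres is a homeomorphism. We need a local analogue, which we prove directly.

**Theorem 1.** *Let $X,Y\subset\mathbb R^d$ be nonempty open sets, with $Y$ connected, and let $f:X\to Y$ be smooth and proper. Suppose that $Df=M/q$, where $M$ is a polynomial matrix with $\det M\not\equiv0$ and $q$ is a polynomial without zeros in $X$. If no regular value has two preimages, then $f$ is a homeomorphism.*

The map $f$ itself need not be semialgebraic.

*Proof.* **Step 1: $f$ is onto and has connected fibres.**

Let $V\subset X$ be nonempty and open, and suppose that $f$ maps $V$ properly to a connected open set $Y'\subset Y$. Since $\det M\not\equiv0$, the set $f(V)$ has an interior point. By Sard's theorem it contains a regular value of $f$. That value has exactly one preimage in $V$. Hence $f|_V$ has degree $\pm1$, and $f(V)=Y'$. Taking $V=X$ shows that $f$ is onto.

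Suppose a fibre $f^{-1}(z)$ is disconnected. Being compact, it is covered by disjoint open sets $O_1,O_2$, both of which meet it. Proper maps are closed, so some open ball $Y'\ni z$ satisfies $f^{-1}(Y')\subset O_1\cup O_2$. Both sets $O_i\cap f^{-1}(Y')$ map properly to $Y'$, hence onto it. A regular value in $Y'$ then has two preimages, a contradiction.

It remains to prove injectivity, because a closed continuous bijection is a homeomorphism. Suppose some fibre has more than one point. Replace $Y$ by a ball around its value and $X$ by the preimage of that ball. The hypotheses persist, and $Y$ is now convex.

**Step 2: the rank drops on an algebraic set containing all nontrivial fibres.**

Let $E\ne\emptyset$ be the union of the fibres with more than one point. By Step 1, no point of $E$ is isolated in its fibre. Let $W\subset\mathbb R^d$ be the Zariski closure of $E$, and let $e=\dim W$.

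Let $W^\circ$ consist of the points that are nonsingular on an $e$-dimensional irreducible component of $W$ and lie on no other component. It is a nonempty Zariski open subset of $W$ and a smooth $e$-manifold. Its complement in $W$ is an algebraic set of dimension less than $e$ [BCR, §3.3].

Consider
$$O=\{x\in W^\circ: M(x)\text{ is injective on }T_xW^\circ\}.$$
This set is Zariski open in $W$. Indeed, on a component whose ideal has generators $g=(g_1,\dots,g_r)$, the condition says that the stacked matrix $\binom{Dg(x)}{M(x)}$ has rank $d$.

If $O$ were nonempty, it would contain a point $x\in E$. Then $f|_W$ would be an immersion near $x$. The fibre through $x$ lies in $E\subset W$, so $x$ would be isolated in it. Therefore $O=\emptyset$.

It follows that $e\ge1$. Also $e\le d-1$, since $\det M\not\equiv0$. Put $Z=W\cap X$. Stratifying $W\setminus W^\circ$, we can write $Z$ as a finite union of smooth manifolds $Z_\alpha$, on each of which $f$ has rank at most $e-1$.

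Since $E\subset Z$, we have $f^{-1}(f(Z))=Z$. Hence
$$f:X\setminus Z\longrightarrow Y\setminus f(Z)\tag{3}$$
is a closed continuous bijection, and so a homeomorphism.

**Step 3: a linking sphere can be contracted.**

By Zariski density, there is a point $x_0\in W^\circ\cap E$. Choose a small closed $(d-e)$-disc in $X$, centred at $x_0$, normal to $W$, and meeting $W$ only at $x_0$. Let $\Sigma$ be its boundary sphere. The maps
$$\Theta_\alpha:\Sigma\times Z_\alpha\times\mathbb R\to\mathbb R^d,\qquad (s,z,\lambda)\mapsto f(s)+\lambda\bigl(f(z)-f(s)\bigr)$$
have rank at most $(d-e-1)+(e-1)+1=d-1$ everywhere. By Sard's theorem, some $a\in Y$ lies outside all their images.

For $s\in\Sigma$ and $0\le t\le1$, the point $(1-t)f(s)+ta$ lies in $Y$. It does not lie in $f(Z)$. For $t=0$, this holds because $s\notin Z$. For $t>0$, equality with $f(z)$ would give $a=\Theta_\alpha(s,z,1/t)$.

Pulling this homotopy back by (3) contracts $\Sigma$ to a point in $X\setminus Z\subset\mathbb R^d\setminus W$. The contraction and the disc together form a map $S^{d-e}\to\mathbb R^d$ that meets $W$ exactly once, transversally at $x_0$. This contradicts Parity. ∎

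## 3. The map $\Phi$ near the boundary

The next lemma is of a familiar tropical kind. Flags describe the positive Bergman fan [AKW], and related asymptotic counts appear in [RT, Bi]. We give a proof that needs no genericity of $A$ or $B$.

**Lemma 2.** *Let $\dim P=d$.*

1. *$\Phi$ is proper if and only if (Prop) holds.*
2. *If $w$ is generic, then for all large $\lambda$ the point $\lambda w$ is a regular value of $\Phi$ with exactly $N(w)$ preimages.*

*Proof.* Fix a flag $\mathcal F$, put $F_d=\overline P$, and let $p_i$ be the barycentre of $F_i$. The zero coordinates of $p_i$ are exactly those in $Z(F_i)$. The simplices $\sigma_{\mathcal F}=\operatorname{conv}(p_0,\dots,p_d)$ form the barycentric subdivision of $\overline P$.

For $\tau=(\tau_0,\dots,\tau_{d-1})\ge0$, put
$$q_i=\exp(-\tau_i),\quad q_d=0,\qquad y(\tau)=\sum_{i=0}^d q_0\cdots q_{i-1}(1-q_i)\,p_i .$$
The set $\sigma_{\mathcal F}\cap P$ consists of the convex combinations in which $p_d$ has positive weight. Thus $\tau\mapsto y(\tau)$ is a homeomorphism $\mathbb R^d_{\ge0}\to\sigma_{\mathcal F}\cap P$, and a diffeomorphism between the interiors.

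Given $j$, let $r$ be the least index with $j\notin Z(F_r)$. Then
$$y_j(\tau)=q_0\cdots q_{r-1}\,g_j(q),\qquad g_j(q)=\sum_{i=r}^d q_r\cdots q_{i-1}(1-q_i)\,(p_i)_j .$$
On $[0,1]^d$, the polynomial $g_j$ is a convex combination of positive numbers. So $\log g_j$ is smooth on a neighbourhood of this cube. Moreover, $i<r$ is equivalent to $j\in Z(F_i)$. Therefore
$$\Phi(y(\tau))=H_{\mathcal F}\tau+R(\tau),\qquad |R|\le C,\qquad |\partial R/\partial\tau_i|\le C\exp(-\tau_i)\tag{4}$$
for a constant $C$.

(1) The finitely many sets $\sigma_{\mathcal F}\cap P$ are closed in $P$ and cover it. By (4), $\Phi$ is proper if and only if every map $\tau\mapsto H_{\mathcal F}\tau$ is proper on the orthant. This is (Prop).

(2) If $w$ is outside the closed cone $H_{\mathcal F}\mathbb R^d_{\ge0}$, then the distance from $\lambda w$ to that cone tends to infinity. By (4), there is no preimage in $\sigma_{\mathcal F}$ for large $\lambda$.

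If $w$ is in the cone, genericity implies that $H_{\mathcal F}$ is invertible and $a=H_{\mathcal F}^{-1}w>0$. The preimages in $\sigma_{\mathcal F}$ correspond to the fixed points of
$$\tau\mapsto\lambda a-H_{\mathcal F}^{-1}R(\tau).$$
This map sends the orthant into a closed ball of fixed radius around $\lambda a$. For large $\lambda$, that ball lies in the open orthant, and by (4) the derivative has norm at most $1/2$ on it. Hence there is exactly one fixed point, and $H_{\mathcal F}+DR$ is invertible there. The corresponding preimage is interior to $\sigma_{\mathcal F}$, so different flags give different preimages. ∎

In particular,
$$\text{(Prop) and (Sign)}\ \Longrightarrow\ \text{every regular value has exactly }|\deg\Phi|=N(w)\text{ preimages}\tag{5}$$
for any generic $w$.

## 4. The characterization and its extensions

**Proof of the equivalences in Theorem A.**

(a)⇒(b). The map $\Phi$ is a smooth bijection. Sard's theorem gives $\dim P\ge d$, and invariance of domain gives $\dim P\le d$. By invariance of domain again, $\Phi$ is a homeomorphism and hence proper. Lemma 2 gives (Prop), and $N(w)=1$ for every generic $w$. If $J(y)\neq0$, then $\Phi(y)$ is a regular value whose only preimage is $y$. So $\operatorname{sign}J(y)=\deg\Phi$, which proves (Sign).

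(b)⇒(c). By (5), every regular value has exactly one preimage. In particular $J\not\equiv0$. Two nondegenerate solutions would give, by the inverse function theorem, an open set of values with at least two preimages. This set would contain a regular value.

(c)⇒(a). The map $\Phi$ is proper, and $\bigl(\prod_j y_j\bigr)D\Phi$ is a polynomial matrix. Apply Theorem 1. ∎

The independence of the three conditions is shown in Section 5.

If $\dim P=d$ and (Prop) holds, an injective $\Phi$ has open and closed image, so it is onto. In that case (Sign) and (One) also characterize *at most one* solution for every $c$.

Since Theorem 1 is local in the target, it also applies to parameter regions.

**Corollary 3.** *Let $\dim P=d$ and $J\not\equiv0$.*

1. *Let $U\subset\mathbb R^d$ be nonempty, open and connected. There is exactly one solution for every $c$ with $\gamma(c)\in U$ if and only if the following hold: $\Phi^{-1}(U)\to U$ is proper, $J$ does not take both signs on $\Phi^{-1}(U)$, and one such $c$ has a unique and nondegenerate solution.*
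2. *If $\Phi^{-1}(\gamma(c))$ has a compact connected component that is not a point, then there are parameters arbitrarily close to $c$ with at least two nondegenerate solutions.*

*Proof.* (1) Necessity follows as in (a)⇒(b), using Sard's theorem for the last condition. Conversely, the degree over $U$ is $\pm1$, so the sign condition gives every regular value in $U$ exactly one preimage. Apply Theorem 1.

(2) Real analytic sets are locally connected. So the component has a relatively compact open neighbourhood $O\subset P$ whose boundary misses the fibre. Let $Y$ be an arbitrarily small ball around $\gamma(c)$ that misses $\Phi(\partial O)$. The map $O\cap\Phi^{-1}(Y)\to Y$ is proper and not injective. By Theorem 1, one of its regular values has two preimages. The claim follows because $\gamma$ is an open map. ∎

For square systems, $J$ can be read from the original matrices. If $l=n=\operatorname{rank}A$ and $L^\perp=0$, then
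$$J(y)\prod_jy_j=\kappa\det\bigl(\mathcal A\operatorname{diag}(y)\mathcal B^{\mathsf T}\bigr)=\kappa\det\bigl(A\operatorname{diag}(y)B^{\mathsf T}\bigr)\qquad(y\in P)\tag{6}$$
for a constant $\kappa\ne0$. The first equality follows from Cauchy–Binet and the proportionality, with the usual signs, between the maximal minors of a full-rank matrix and the complementary minors of a kernel basis. The second uses $Ay=0$ and $\sum y_j=1$.

In example (2), the last determinant is $3(y_1-y_2)^2$. With $H=(1,-1,-2,2)^{\mathsf T}$, the two flag matrices are $(1)$ and $(-1)$. So (b) holds.

Now let $A\in\mathbb R^{s\times m}$ and $\Lambda\in\mathbb R^{(n-s)\times n}$ have full row rank, and suppose $C=\ker A\cap\mathbb R^m_{>0}\neq\emptyset$. Consider
$$A(c\circ x^B)=0,\qquad\Lambda x=b.\tag{7}$$
Positive steady states of mass-action networks in a stoichiometric class are described by systems of this form. Put
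$$\hat A_b=\begin{pmatrix}A&0&0\\0&\Lambda&-b\end{pmatrix},\qquad \hat B=\begin{pmatrix}B&I_n&0\end{pmatrix},\qquad \Delta(y,x)=\det\begin{pmatrix}A\operatorname{diag}(y)B^{\mathsf T}\\ \Lambda\operatorname{diag}(x)\end{pmatrix}.$$

**Corollary 4.** *System (7) has exactly one positive solution for all $c>0$ and all $b\in\Lambda\mathbb R^n_{>0}$ if and only if both of the following hold:*

1. *$\Delta$ does not take both signs on $C\times\mathbb R^n_{>0}$;*
2. *$(\hat A_b,\hat B)$ satisfies (Prop) and (One) for every such $b$.*

The second condition involves only finitely many cases, since it depends on $b$ only through the sets $Z(F)$.

*Proof.* With parameters $(c,c',c_0)$, the system given by $(\hat A_b,\hat B)$ is $A(c\circ x^B)=0$, $\Lambda(c'\circ x)=c_0b$. Rescaling $x$ turns it into (7) with a different $c$. For this pair, $L^\perp=0$ and $\dim P=d=m$. By (6), condition (Sign) says that $\Delta$ does not take both signs on the slice $\Lambda x=b$. Theorem A now gives sufficiency.

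Conversely, Theorem A gives the second condition. It also shows that, on each slice, $\Delta$ takes exactly one nonzero sign. This sign is locally constant in $b$, because $\Lambda$ is an open map. It is therefore constant on the connected set $\Lambda\mathbb R^n_{>0}$. ∎

## 5. Examples and the proof of Theorem B

We construct systems by reversing Gale duality.

**Lemma 5.** *Let $\ell_1,\dots,\ell_r$ be affine functions on $\mathbb R^d$ whose common positivity set $\Omega$ is nonempty and bounded. Let $a_1,\dots,a_r$ span $\mathbb R^d$, and put $\Psi=\sum_j a_j\log\ell_j$. Then there is a system (1), with $m=r+1$, $l=n=r-d$ and $L^\perp=0$, and a diffeomorphism $\Omega\to P$ under which $\Phi$ becomes $\Psi$. For rational data, integer matrices $A,B$ can be computed in polynomial time.*

*Proof.* Put $\ell_0=1$ and $a_0=-\sum_{j\ge1}a_j$. The map $\ell=(\ell_0,\dots,\ell_r)$ is injective because $\Omega$ is bounded. Its image spans a subspace of dimension $d+1$. Choose $A$ of full row rank with this kernel. Let $H$ have rows $-a_j$. Choose $B$ so that $\mathcal B$ has full row rank and kernel $\operatorname{im}H$; then $L^\perp=0$.

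The map $u\mapsto\ell(u)/\sum_j\ell_j(u)$ is a diffeomorphism $\Omega\to P$. The normalizing factor cancels in $\Phi$, since $\sum_{j\ge0} a_j=0$. All these choices are linear algebra, and the rows of $A$ and $B$ may be rescaled to clear denominators. ∎

We may use inverse hyperbolic tangents in $\Psi$, since $2\operatorname{artanh}(t/u)=\log(u+t)-\log(u-t)$.

### The three conditions are independent

*Only (Sign) fails.* Take $\Psi(t)=\operatorname{artanh}t-3\operatorname{artanh}(t/2)$ on $(-1,1)$. The two flag matrices are $(\pm\frac12)$, so (Prop) and (One) hold. But $\Psi'(0)<0$, while $\Psi'>0$ near $\pm1$.

*Only (One) fails.* Identify $\mathbb R^2$ with $\mathbb C$, and let $\omega=\exp(2\pi i/5)$. On the pentagon given by $\ell_j(z)=1-\operatorname{Re}(\omega^{-j}z)>0$, $j=1,\dots,5$, take $\Psi=-\sum_j\omega^{2j}\log\ell_j$. (Compare the degree-two example in [Bi].) The ten flag cones are spanned by $\omega^{2j}$ and $\omega^{2j\pm1}$. So (Prop) holds and $N(w)=2$ for all generic $w$.

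By Cauchy–Binet, $\det D\Psi\cdot\prod\ell_j$ is a polynomial of degree at most 3. It is invariant under $z\mapsto\omega z$, because $\Psi(\omega z)=\omega^2\Psi(z)$. Hence it equals $\alpha+\beta|z|^2$. Since $D\Psi(0)=0$, we have $\alpha=0$, and (Sign) holds.

*Only (Prop) fails.* On the trapezoid $\Omega_0=\{(t,v):0<v<1,\ |t|+v<2\}$, put
$$g(t,v)=\log v-\log\bigl((2-v)^2-t^2\bigr).$$
Then $\partial_vg>0$, and
$$g(t,\cdot)\text{ is onto }\mathbb R\text{ if }1\le|t|<2,\qquad g(t,\cdot)\text{ is bounded above if }|t|<1.\tag{8}$$
The map $\Psi=(\operatorname{artanh}(t/2),g)$ is injective and has positive Jacobian. Its image contains $\lambda w$ for large $\lambda$ whenever $w_1\ne0$. So (Sign) holds, and (One) holds by Lemma 2. But $\Psi$ is not onto.

This completes the proof of Theorem A.

### Proof of Theorem B

Split into finitely many cases according to $d$ and the collection of zero patterns of points of $\overline P$. In each case, condition (b) is a first-order formula over the ordered field $\mathbb R$ in the entries of $A$ and $B$, with $G$ and $H$ quantified. The first assertion follows from the Tarski–Seidenberg theorem.

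For the other assertions, let $a>2$ and $\lambda>a/2$. On $(0,2)$ put
$$r(t)=\frac{\operatorname{artanh}(t/2)}{\operatorname{artanh}(t/a)},\qquad\lambda^*(a)=r(1)=\frac{\log3}{\log\frac{a+1}{a-1}}.$$
The numerator and denominator of $r$ vanish at $0$. The quotient of their derivatives is $2(a^2-t^2)/(a(4-t^2))$, which increases strictly from $a/2$. Hence $r$ also increases strictly from $a/2$.

**Uniqueness.** On $(-1,1)\times(2,3)$, let
$$\Psi(t,v)=\bigl(\log(v^2-t^2),\ \chi(t,v)\bigr),\qquad\chi=\lambda\operatorname{artanh}(t/a)-\operatorname{artanh}(t/v).$$
We claim that $\Psi$ is injective if and only if $\lambda\ge\lambda^*(a)$.

Along a level curve $v=\sqrt{s+t^2}$ of the first component,
$$\frac{d\chi}{dt}=\frac{\lambda a}{a^2-t^2}-\frac1v>0.$$
Suppose $\lambda\ge\lambda^*(a)$. For $t>0$ we have $\chi>(\lambda-r(t))\operatorname{artanh}(t/a)>0$. Since $\chi$ is odd in $t$, it has the sign of $t$. The parts of a level curve with $t>0$ and with $t<0$ are each connected or empty, and at most one of its points has $t=0$. So $\Psi$ is injective.

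Suppose $\lambda<\lambda^*(a)$. Then $\chi<0$ near $(1,2)$, while $\chi>0$ for small $t>0$. Thus $\chi(t,v)=0$ at some point with $t>0$, and there $\Psi(t,v)=\Psi(-t,v)$.

**Existence.** On $\Omega_0$, let
$$\Psi=(\varphi,g),\qquad\varphi(t)=\operatorname{artanh}(t/2)-\lambda\operatorname{artanh}(t/a).$$
We claim that $\Psi$ is onto if and only if $\lambda\ge\lambda^*(a)$.

If $\lambda\ge\lambda^*(a)$, then $\varphi(1)\le0$, so $\varphi([1,2))\supset[0,\infty)$. Since $\varphi$ is odd, (8) shows that $\Psi$ is onto. If $\lambda<\lambda^*(a)$, then $\varphi$ has at most three zeros, all in $(-1,1)$. By (8), the point $(0,z)$ is not attained for large $z$.

**Conclusion.** The first family uses the eight affine functions $1\pm t$, $v-2$, $3-v$, $v\pm t$, $a\pm t$. The second uses $v$, $1-v$, $2-v\pm t$, $2\pm t$, $a\pm t$. Lemma 5 therefore gives systems with $l=n=6$ and $m=9$, and the relation it imposes between $(a,\lambda)$ and $(A,B)$ is semialgebraic.

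If either set in Theorem B were semialgebraic, then so would be $\{(a,\lambda):a>2,\ \lambda\ge\lambda^*(a)\}$. The logarithm would then be semialgebraic on $(1,3)$, which is false. ∎

## 6. Universality and complexity

### Proof of Theorem C

All matrix norms are Euclidean operator norms.

**Step 1: write $p$ as a determinant.** We use the standard cycle-cover construction. Let $g=\max(2,\deg p)$. Write $p$ as a sum of $r\ge1$ products, each of $g$ affine functions. Form a directed graph consisting of $r$ cycles of length $g$ that share only the vertex $0$. It has $\nu=1+r(g-1)$ vertices.

Label the edges of each cycle by the factors of the corresponding product, multiplying one label by $(-1)^{g-1}$. Let $E(v)$ be the weighted adjacency matrix. Then
$$\det\bigl(\operatorname{diag}(0,1,\dots,1)+\delta E(v)\bigr)=\delta^gp(v),$$
because each contributing permutation uses one cycle and fixes all other vertices.

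Let $Q$ have columns $\mathbf 1,\mathbf e_1-\mathbf e_0,\dots,\mathbf e_{\nu-1}-\mathbf e_0$. Then
$$Q\operatorname{diag}(0,1,\dots,1)Q^{-1}=\Pi:=I-\tfrac1\nu\mathbf 1\mathbf 1^{\mathsf T}.$$
Substitute $v_i=4/u_i-1$, which maps $(2,4)^s$ homeomorphically onto $(0,1)^s$, and put $u_0=2$. There are constant matrices $M_i$ with
$$M(u):=\Pi+\delta\,QE(v(u))Q^{-1}=\sum_{i=0}^s\frac{M_i}{u_i},\qquad\det M(u)=\delta^gp(v(u)).$$
Put $\varepsilon=1/(4\nu+4)$. Choose a rational $\delta>0$ such that $\|M(u)-\Pi\|\le\varepsilon$ on $(2,4)^s$. Then choose a rational $K\ge\varepsilon^{-1}\sum_i\|M_i\|$.

**Step 2: define the map.** On $(-1,1)$, let
$$\theta(t)=\operatorname{artanh}t-2\operatorname{artanh}(t/2),\qquad\theta'(t)=\frac{3t^2}{(1-t^2)(4-t^2)}.$$
This is an increasing homeomorphism onto $\mathbb R$. On $\Omega=(2,4)^s\times(-1,1)^\nu$, define $\Psi(u,t)=(\beta(u),\psi(u,t))$ by
$$\beta_i(u)=\log\frac{u_i-2}{4-u_i},\qquad\psi(u,t)=\sum_{i=0}^sM_i\operatorname{artanh}(t/u_i)+K\theta(t).$$
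Here scalar functions act on $t$ componentwise.

The map $\Psi$ differs by a bounded map from the orientation-preserving homeomorphism $(\beta,K\theta):\Omega\to\mathbb R^{s+\nu}$. The straight-line homotopy between them is proper. So $\Psi$ is proper of degree 1. In particular it is onto, so its coefficient vectors span $\mathbb R^{s+\nu}$. Lemma 5 applies, with the functions $u_i-2$, $4-u_i$, $1\pm t_j$, $2\pm t_j$ and $u_i\pm t_j$ for $1\le i\le s$.

**Step 3: compute the sign of the Jacobian.** For $u\ge2$ and $|t|<1$,
$$\frac{\partial}{\partial t}\operatorname{artanh}\frac tu=\frac1u+\rho(u,t)\,\theta'(t),\qquad\rho(u,t)=\frac{(1-t^2)(4-t^2)}{3u(u^2-t^2)}\in(0,1).$$
Consequently
$$\partial_t\psi=M(u)+(I+R)\operatorname{diag}\bigl(K\theta'(t_j)\bigr),\qquad R=\frac1K\sum_iM_i\operatorname{diag}\bigl(\rho(u_i,t_j)\bigr),$$
with $\|R\|\le\varepsilon$.

For a set $S$ of column indices, let $M^S$ have the columns of $I+R$ in $S$ and those of $M(u)$ elsewhere. Multilinearity gives
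$$\det\partial_t\psi=\delta^gp(v(u))+\sum_{S\ne\emptyset}\det M^S\prod_{j\in S}K\theta'(t_j).\tag{9}$$

We claim that $\det M^S>0$ for $S\neq\emptyset$. The matrix $M^S$ is within $2\varepsilon$ of
$$\Pi^S=I-\tfrac1\nu\mathbf 1\mathbf 1_{S^c}^{\mathsf T},$$
where $\mathbf 1_{S^c}$ is the indicator vector of the complement of $S$. We have
$$\det\Pi^S=\frac{|S|}{\nu}>0,\qquad(\Pi^S)^{-1}=I+\frac1{|S|}\mathbf 1\mathbf 1_{S^c}^{\mathsf T},\qquad\|(\Pi^S)^{-1}\|\le\nu+1.$$
Since $2\varepsilon(\nu+1)<1$, every matrix on the segment from $\Pi^S$ to $M^S$ is invertible. This proves the claim.

By (9),
$$\det\partial_t\psi\ge\delta^gp(v(u)),\qquad\text{with equality exactly when }t=0.\tag{10}$$
Moreover, $\det D\Psi=\det D\beta\cdot\det\partial_t\psi$, and $\det D\beta>0$.

**Step 4: conclude.** If $p\ge0$ on $(0,1)^s$, then $\det D\Psi\ge0$. Since the degree is 1, every regular value has exactly one preimage. By Theorem 1, $\Psi$ is bijective. By (10), its critical set is $\{(u,0):p(v(u))=0\}$.

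If $p$ is negative somewhere on $(0,1)^s$, then $\det D\Psi<0$ on a nonempty open set. The image of that set contains a regular value. Since the degree is 1, this value has at least three preimages.

For bounded degree, the construction takes polynomial time. Suitable $\delta$ and $K$ are obtained by bounding each matrix norm by the sum of the absolute values of the entries. ∎

### Proof of Theorem D

**Hardness.** Deciding whether a rational quartic is nonnegative on $[0,1]^s$ is $\forall\mathbb R$-hard [OW, Theorem 5.1]. By continuity, the open cube gives the same problem. Theorem C reduces it to unique existence.

For the nondegenerate version, we use that the following problem is $\exists\mathbb R$-complete [AAM]: decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$.

For each variable $x$, add a new variable $x'$ and the equation $(x-\frac12)(2-x)=x'^2$. All real solutions then have coordinates in $(-3,3)$. Take the sum of the squares of all the equations, and rescale $(-3,3)$ to $(0,1)$. This gives a quartic $p\ge0$ that has a zero in the open unit cube exactly when the instance is solvable. The system from Theorem C has unique existence. All its solutions are nondegenerate exactly when the instance is unsolvable.

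**Membership.** In polynomial time we can handle the trivial cases, check that $\dim P=d$, and compute rational $G$, $H$ and $y^0\in P$. Unique existence then fails if and only if at least one of the following holds:

1. (Prop) fails.
2. $J$ takes both signs.
3. Two distinct flags have invertible matrices whose open cones intersect.
4. $J\equiv0$.

Each of these contradicts (b) or (c), or gives a generic $w$ with $N(w)\ge2$. Conversely, suppose none holds. Since $J\not\equiv0$, some regular value is attained, so (5) gives $N(w)\ge1$. The failure of condition 3 gives $N(w)\le1$. Thus (b) holds.

It remains to express each condition by an existential formula of polynomial size. A flag is specified by $d+1$ points of $\overline P$ with strictly increasing supports, and these supports can be recorded by $0/1$ variables. Determinants have arithmetic circuits of polynomial size [Be]. This handles conditions 1–3.

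For condition 4, put $y=y^0+Gu$. Then
$$J(y)\prod_jy_j=\pm\det\begin{pmatrix}\operatorname{diag}(y)&G\\H^{\mathsf T}&0\end{pmatrix}$$
is a polynomial in $u$ of degree at most $m$. After clearing denominators, its coefficients are integers bounded in absolute value by a computable integer $\Gamma$ of polynomial bit length. The Kronecker substitution $u_i=z^{(m+1)^{i-1}}$ gives a univariate polynomial with the same coefficients. By Cauchy's root bound, it is identically zero if and only if it vanishes at $z=\Gamma+2$. The required powers can be specified by polynomially many multiplication equations.

So failure of unique existence is in $\exists\mathbb R$. When $\dim P=d$, the Deshpande–Müller property fails exactly when (Prop) fails or $J$ has a zero in $P$. This is also in $\exists\mathbb R$. ∎
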